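\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathtools,xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{Example}[thm]{Example}
\newenvironment{example}{\begin{Example}\rm}{\hfill$\lozenge$\end{Example}}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\hfill$\lozenge$\end{Remark}}

\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Nar}{Nar}
\DeclareMathOperator{\Krew}{Krew}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Park}{Park}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
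\newcommand{\wc}{\mathsf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[Rational Kreweras numbers and reduction trees]{Rational Kreweras numbers and reduction trees of Coxeter words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter--Catalan combinatorics, rational Catalan numbers, Kreweras numbers, Narayana numbers, nonnesting partitions, noncrossing partitions, distinguished subwords}

\begin{document}

\begin{abstract}
For a Weyl group $W$ and an integer $p$ coprime to its Coxeter number, the rational nonnesting partitions are the coroot lattice points in the $p$-fold dilate of the fundamental alcove. Sorting these points by their stabilizers gives the rational Kreweras and Narayana numbers. Their noncrossing counterparts are the maximal distinguished subwords of the $p$th power of a Coxeter word, but these come with no evident analogue of a stabilizer.

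We supply one, using a simple rewriting procedure on words. We prove, for all $W$ and $p$ at once, that the resulting parabolic types have the same distribution in the noncrossing and nonnesting worlds. The proof uses neither a case analysis nor Lusztig's Fourier transform.
\end{abstract}

\maketitle

\section{Introduction and statements of results} \label{sec:intro}

Let $W$ be the Weyl group of an irreducible crystallographic root system of rank $r$, with simple reflections $S$, degrees $d_1,\ldots,d_r$, and Coxeter number $h$. Let $\wc$ be a word that uses each element of $S$ once, and let $c$ be its product. For a positive integer $p$ coprime to $h$, the \dfn{rational $W$-Catalan number}
\[ \Cat_p(W)\coloneqq\prod_{i=1}^r\frac{p+d_i-1}{d_i} \]
counts two rather different collections:
\begin{itemize}
\item the \dfn{rational nonnesting partitions}, i.e., the points of the coroot lattice $Q^\vee$ in the $p$-fold dilate of the closed fundamental alcove~\cite{haiman};
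\item the \dfn{maximal distinguished subwords} of $\wc^p$, which are the rational noncrossing objects of Galashin, Lam, Trinh, and Williams~\cite{gltw}.
\end{itemize}
When $p=h+1$, the first collection is in bijection with the antichains of the root poset~\cite{cellini}, and the second with the lattice $\NC(W,c)$ of noncrossing partitions~\cite{gltw}.

The nonnesting side has a natural refinement. The image of a rational nonnesting partition in $Q^\vee/pQ^\vee$ is stabilized by a parabolic subgroup of $W$, whose conjugacy class we call its \dfn{type}. If $P$ is a parabolic subgroup with fixed space $X$, then the number of points of type $P$ is the \dfn{rational Kreweras number}
\begin{equation} \label{eq:krew}
\Krew_p(W,P)\coloneqq\frac{\chi(\mathcal{A}^X,p)}{[N_W(P):P]},
\end{equation}
where $\chi(\mathcal{A}^X,\cdot)$ is the characteristic polynomial of the restriction of the Coxeter arrangement to $X$~\cite{sommers97}. Summing over the types of rank $k$ gives the \dfn{rational Narayana number} $\Nar_p(W,k)$. For $p=h+1$, this is the number of antichains of cardinality $k$~\cite{sommers05}.

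For $p=h+1$, the Kreweras numbers also count noncrossing partitions by type. This was checked case by case by Athanasiadis and Reiner~\cite{ar}. As Defant and Hopkins point out in their study of the symmetry of the Narayana numbers~\cite{dh}, it is this refined equality that lets one carry the self-duality of $\NC(W,c)$ over to the nonnesting world. Douvropoulos and Josuat-Verg\`es~\cite{djv} later gave a type-independent proof, which covers all $p\equiv1\pmod h$.

Less is known for general $p$. In Type A, there are the rational noncrossing partitions of Armstrong, Rhoades, and Williams~\cite{arw}. In other types, the subwords of~\cite{gltw} are counted using Lusztig's Fourier transform, as are the parabolic parking objects of Trinh and Williams~\cite{tw}, and no parabolic type is visible on an individual subword. Defant and Williams~\cite{dw} recently gave models using subwords of reflection words, but their construction proceeds type by type and involves signs in $E_7$ and $E_8$. So we consider the following:

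\begin{problem} \label{prob:main}
For all $W$ and $p$, attach parabolic types to the rational noncrossing objects so that they are counted by the rational Kreweras numbers.
\end{problem}

\medskip

Our solution makes sense for any finite Coxeter group. Write $\overline{\wa}\in W$ for the product of a word $\wa$ in the alphabet $S$, and write $\ell_T$ for reflection length. Call two words \dfn{equivalent} if they are related by braid moves and cyclic rotations. A \dfn{reduction tree} for a word is grown from that word by the following rules:
\begin{itemize}
\item A word with no repeated letter is a leaf. If $J$ is its set of letters, then its \dfn{type} is the conjugacy class of $W_J$.
\item Any other word is first replaced by an equivalent word of the form $ss\wb$. It is then given the child $\wb$, and also the child $s\wb$ if $\ell_T(s\overline{\wb})<\ell_T(\overline{\wb})$.
\end{itemize}
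For the words we consider, an equivalent word $ss\wb$ always exists (Lemma~\ref{lem:square}). Choices are involved, and any rule for making them will do. Our main result is the following:

\begin{thm} \label{thm:main}
Let $W$ be a finite irreducible Coxeter group, and let $p$ be a positive integer such that $c^p$ is conjugate to $c$. Then every reduction tree for $\wc^p$ has exactly $\Krew_p(W,P)$ leaves of type $P$, for each parabolic subgroup $P$.

In particular, if $W$ is a Weyl group and $p$ is any positive integer coprime to $h$, then the leaves and the rational nonnesting partitions have the same distribution of types, and there is an isomorphism of $W$-sets
\[ \bigsqcup_{\text{leaves}} W/W_J\;\simeq\; Q^\vee/pQ^\vee. \]
\end{thm}

The leaves are the objects of~\cite{gltw} in another form, so Theorem~\ref{thm:main} solves Problem~\ref{prob:main}:

\begin{thm} \label{thm:subwords}
In the setting of Theorem~\ref{thm:main}, a reduction tree for $\wc^p$, together with the moves used to grow it, determines a bijection from its leaves to the maximal distinguished subwords of $\wc^p$.
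\end{thm}

The same method refines the models of Defant and Williams. Let $\bc$ be the lift of $c$ to the braid group, and let $\bt$ be the dual lift of a reflection $t$ (see Section~\ref{sec:dual}).

\begin{thm} \label{thm:dual}
In the setting of Theorem~\ref{thm:main}, suppose that $\bc^p$ is conjugate to $\bt_1^{2e_1}\cdots\bt_M^{2e_M}\bc$, where each $e_i=\pm1$. Then
\[ \Krew_p(W,P)=\sum e_{i_1}\cdots e_{i_k}, \]
where $k=r-\rk P$ and the sum is over all $i_1<\cdots<i_k$ for which $t_{i_1}\cdots t_{i_k}c$ is a Coxeter element of a conjugate of $P$.
\end{thm}

Taking $p=h+1$ recovers the theorem of~\cite{ar,djv}, and with it the symmetry of the nonnesting Narayana numbers (Corollary~\ref{cor:symmetry}).

All of this comes from a formula that applies to any word whose product is a parabolic Coxeter element (Theorem~\ref{thm:marks}). It expresses the fixed points of the $W$-set $\bigsqcup W/W_J$ as a Taylor coefficient of the monodromy of the Knizhnik--Zamolodchikov (KZ) connection. Replacing $\wc$ by $\wc^p$ simply multiplies the variable of this Taylor series by $p$.

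\begin{remark}
Let us say which ideas are borrowed. A reduction tree is the lowest-order part of the recursion of Geck and Pfeiffer~\cite{gp} for class polynomials of Hecke algebras. Their theory already shows that the number of leaves of each type is independent of all choices; our contribution is to compute it. In Type A, the positivity of the recursion is close to a result of Ito~\cite{ito} on HOMFLY polynomials of positive braids. Lemma~\ref{lem:key} is equivalent to Douvropoulos's count of primitive factorizations~\cite{douvropoulos}. We include a short proof using the $W$-Laplacian of Chapuy and Douvropoulos~\cite{cd}, which is also the key tool in~\cite{djv}. We expect that the crystallographic case of Theorem~\ref{thm:main} can also be extracted from Trinh's graded trace~\cite{trinh}, at the cost of using the Fourier transform.
\end{remark}

\begin{remark}
We prove that the types are equidistributed, so type-preserving bijections between subwords and lattice points exist. We do not construct a natural one. We also do not define a rotation on the leaves, and we do not treat the noncrystallographic cases in which $c^p$ is not conjugate to $c$.
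\end{remark}

\medskip

In Section~\ref{sec:words}, we set up reduction trees and prove Theorem~\ref{thm:subwords}. Section~\ref{sec:kz} contains the fixed point formula. In Section~\ref{sec:dual}, we adapt that formula to dual lifts of reflections. We finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:dual} in Section~\ref{sec:proofs}.

\section{Words} \label{sec:words}

\subsection{Coxeter groups}

From now on, $(W,S)$ is a finite Coxeter system of rank $r$, possibly reducible, acting on an $r$-dimensional Euclidean space $V$. Let $T$ be its set of reflections. For $t\in T$, let $\alpha_t$ be the corresponding positive root, scaled so that $|\alpha_t|^2=2$, and let $H_t$ be the reflecting hyperplane.

We recall Carter's lemma~\cite{carter}: $\ell_T(w)$ is the codimension of $\Fix(w)$. If $w=t_1\cdots t_k$ with $k=\ell_T(w)$, then the roots $\alpha_{t_i}$ are linearly independent and $\Fix(w)=\bigcap_i H_{t_i}$. We always have $\ell_T(tw)=\ell_T(w)\pm1$, and
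\begin{equation} \label{eq:drop}
\ell_T(tw)<\ell_T(w)\quad\text{implies}\quad\Fix(w)\subseteq H_t.
\end{equation}

A \dfn{flat} is an intersection $X$ of reflecting hyperplanes. Its pointwise stabilizer $W_X$ is a \dfn{parabolic subgroup}, and the parabolic subgroups are exactly the conjugates of the $W_J$ for $J\subseteq S$. A \dfn{Coxeter element} of a parabolic subgroup $P$ is a product, in any order, of the reflections in the walls of a chamber of $P$. These elements form one conjugacy class of $P$. If $\pi$ is one of them, then $P=W_{\Fix(\pi)}$; hence $\pi$ lies in a parabolic subgroup $P'$ if and only if $P\subseteq P'$. We call such elements \dfn{parabolic Coxeter elements}, and we write $c_J$ for a product of the elements of $J$.

Suppose $W$ is irreducible and $\wc=s_1\cdots s_r$. Extend the sequence $s_j$ periodically. By a theorem of Steinberg~\cite{steinberg}, the elements
\[ s_1\cdots s_{j-1}s_js_{j-1}\cdots s_1 \qquad (1\leq j\leq rh) \]
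list each reflection exactly twice. If $t$ is the $j$th of them, then $tc$ is conjugate to $s_{j+1}\cdots s_{j+r-1}$. Consequently, for every class function $f$ on $W$,
\begin{equation} \label{eq:steinberg}
\sum_{t\in T}f(tc)=\frac h2\sum_{s\in S}f(c_{S\setminus\{s\}}).
\end{equation}
Applying the same observation inside a parabolic subgroup, and using~\eqref{eq:drop}, gives:

\begin{lemma} \label{lem:parabolic}
If $\pi$ is a parabolic Coxeter element and $\ell_T(t\pi)<\ell_T(\pi)$, then $t\pi$ is a parabolic Coxeter element.
\end{lemma}

\subsection{Reduction trees}

Call a word \dfn{admissible} if its product is a parabolic Coxeter element. Equivalent words have conjugate products. So, by Lemma~\ref{lem:parabolic}, the children of an admissible word are admissible. They are also shorter. The next lemma therefore shows that every admissible word has a finite reduction tree.

\begin{lemma} \label{lem:square}
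An admissible word $\wa$ with a repeated letter is equivalent to a word of the form $ss\wb$.
\end{lemma}
\begin{proof}
Suppose not. By Tits's solution of the word problem, every word equivalent to $\wa$ is reduced. A theorem of Geck and Pfeiffer~\cite[Theorem~3.2.9]{gp}, proved uniformly in~\cite{hn}, says that any element of $W$ can be brought to an element of minimal length in its conjugacy class by steps $w\mapsto sws$ with $\ell(sws)\leq\ell(w)$. If such a step changes $w$, then $s$ is a left or right descent of $w$. The step is then realized by rotating a reduced word for $w$ that begins or ends with $s$.

Start from $\overline{\wa}$. Every word we reach in this way is equivalent to $\wa$, hence reduced, so the length never drops. Thus $\overline{\wa}$ has minimal length in its class. The class contains some $c_J$, so this length is $\ell_T(\overline{\wa})$. But a word of length $\ell_T(\overline{\wa})$ has no repeated letter, by Carter's lemma.
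\end{proof}

Given a reduction tree for an admissible word $\wa$, we define the \dfn{parking space}
\[ \Park(\wa)\coloneqq\bigsqcup_{\text{leaves}}W/W_J, \]
where $J$ denotes the set of letters of the leaf. It will follow from Theorem~\ref{thm:marks} and Lemma~\ref{lem:burnside} that this $W$-set does not depend on the tree.

\begin{example}
Let $W$ be of Type $B_2$, with $S=\{s,t\}$, and let $p=3$. A braid move turns $ststst$ into $tstsst$, which rotates to $ss\cdot ttst$. The children of this word are $ttst$ and $sttst$.

The word $tt\cdot st$ has children $st$ and $tst$, and the latter rotates to $tt\cdot s$, whose only child is $s$. The word $sttst$ rotates to $tt\cdot sts$, whose only child is $sts$. This rotates to $ss\cdot t$, whose only child is $t$.

So the leaves are $st$, $s$, and $t$. Correspondingly, the three orbits of $W$ on $Q^\vee/3Q^\vee$ have types $W$, $\langle s\rangle$, and $\langle t\rangle$.
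\end{example}

\subsection{Distinguished subwords}

A \dfn{subword} of $\wa=s_1\cdots s_\ell$ is a sequence $(u_0,\ldots,u_\ell)$ with $u_0=e$ and $u_j\in\{u_{j-1},u_{j-1}s_j\}$. Position $j$ is a \dfn{skip} if $u_j=u_{j-1}$, and then its \dfn{root} is $u_{j-1}(\alpha_{s_j})$. The subword is \dfn{distinguished} if the root of every skip is positive, i.e., if no descent is skipped.

If $u_\ell=e$, then $\overline{\wa}$ is the product, in order, of the reflections in the roots of the skips. So there are at least $\ell_T(\overline{\wa})$ skips. Let $\mathcal{M}(\wa)$ be the set of distinguished subwords with $u_\ell=e$ and exactly $\ell_T(\overline{\wa})$ skips. These are the \dfn{maximal distinguished subwords}. By Carter's lemma, the skips of such a subword have distinct roots.

\begin{lemma} \label{lem:moves}
A braid move or rotation taking $\wa$ to $\wa'$ induces a bijection $\mathcal{M}(\wa)\to\mathcal{M}(\wa')$.
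\end{lemma}
\begin{proof}
Consider the Hecke algebra with $T_s^2=1+zT_s$, and put $E_u\coloneqq T_{w_0u}$. Then $E_uT_s=E_{us}+zE_u$ if $us>u$, and $E_uT_s=E_{us}$ otherwise. So the coefficient of $z^kE_v$ in $E_uT_sT_{s'}T_s\cdots$ counts the distinguished ways to pass from $u$ to $v$ along $ss's\cdots$ with $k$ skips. The $T_s$ satisfy the braid relations, so this number is the same on the two sides of a braid move. For each $u$, $v$, and $k$, we match the two sets in lexicographic order, and we leave the rest of the subword unchanged.

Now consider the rotation from $s\wb$ to $\wb s$. Left multiplication by $s$ preserves the positivity of every root except $\pm\alpha_s$. Say that step $j$ \emph{crosses} if $u_j=su_{j-1}$. We define the image of $(u_0,\ldots,u_\ell)$ in three cases:
\begin{itemize}
\item If position $1$ is a skip, the image is $(u_1,\ldots,u_\ell,e)$.
\item If no skip has root $\alpha_s$, then $u_1=s$, and the image is $(su_1,\ldots,su_\ell,e)$.
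\item Otherwise $u_1=s$, and a unique position $j>1$ is a skip with root $\alpha_s$. We have $su_1<u_1$ and $su_j>u_j$, so some step between $1$ and $j$ crosses. Let $i$ be the last one. The image is
\[ (su_1,\ldots,su_{i-1},\,u_i,\ldots,u_{j-1},\,su_j,\ldots,su_\ell,\,e). \]
\end{itemize}
In the third case, the skip at the $j$th letter of $s\wb$ has been replaced by a skip at the $i$th letter, again with root $\alpha_s$. The first later step that crosses is at the $j$th letter, so $j$ can be recovered.

The three cases give bijections onto, respectively, the elements of $\mathcal{M}(\wb s)$ that skip the last letter, those with no skip of root $\alpha_s$, and those with such a skip before the last letter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subwords}]
We show by induction on length that the leaves of a reduction tree for any admissible word $\wa$ are in bijection with $\mathcal{M}(\wa)$. If $\wa$ has no repeated letter, then the only subword ending at $e$ skips everything, and it lies in $\mathcal{M}(\wa)$.

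Otherwise, by Lemma~\ref{lem:moves}, we may assume $\wa=ss\wb$. A distinguished subword that takes the first letter must also take the second. These subwords correspond to $\mathcal{M}(\wb)$. Those that skip the first letter correspond to the distinguished subwords of $s\wb$ that end at $e$ and have $\ell_T(\overline{\wb})-1$ skips. This set is $\mathcal{M}(s\wb)$ if $\ell_T(s\overline{\wb})<\ell_T(\overline{\wb})$, and it is empty otherwise.
\end{proof}

\section{Fixed points and the KZ representation} \label{sec:kz}

\subsection{Traces}

For an element $a$ of the group algebra, write $[w]a$ for the coefficient of $w$. Given a parabolic subgroup $P$ with Coxeter element $\pi$, set
\[ \Tr^W_P(a)\coloneqq\frac{1}{\#Z_P(\pi)}\sum_{g\in W}[g^{-1}\pi g]\,a, \]
where $Z_P(\pi)$ is the centralizer of $\pi$ in $P$. This does not depend on $\pi$, and it satisfies $\Tr^W_P(ab)=\Tr^W_P(ba)$. We extend it coefficientwise to $\C[W][[\eps]]$, and we drop the superscript when there is no ambiguity. It is multiplicative over the irreducible components of $W$.

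If $a$ is supported on $W_J$, then splitting the sum into cosets gives
\begin{equation} \label{eq:induction}
\Tr^W_P(a)=\sum_{gW_J\in(W/W_J)^P}\Tr^{W_J}_{g^{-1}Pg}(a).
\end{equation}
Indeed, $g^{-1}\pi g\in W_J$ if and only if $g^{-1}Pg\subseteq W_J$, i.e., if and only if $P$ fixes the coset $gW_J$.

Let $\Omega\coloneqq\sum_{t\in T}t$, a central element of $\C[W]$. Note that $\Tr_P(\Omega^jc)=0$ for $j<r-\rk P$.

\begin{lemma} \label{lem:key}
Let $W$ be irreducible, and let $k=r-\rk P$. Then $\Tr_P(\Omega^kc)=k!\,h^k$.
\end{lemma}
\begin{proof}
We use induction on $r$. The case $k=0$ is immediate, so let $k\geq1$, and let $X$ be the fixed space of $P$. By~\eqref{eq:steinberg},
\[ \Tr_P(\Omega^kc)=\frac h2\sum_{J}\Tr_P(\Omega^{k-1}c_J), \]
where $J$ runs over the subsets of $S$ of size $r-1$. A term of $\Omega^{k-1}c_J$ can contribute only if the reflection length drops at each of the $k-1$ multiplications. By~\eqref{eq:drop}, all of its reflections then lie in $W_J$. So we may replace $\Omega$ by the sum of the reflections of $W_J$ and apply~\eqref{eq:induction}.

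The cosets $gW_J$, for all these $J$, correspond to the rays of the Coxeter arrangement. Those fixed by $P$ correspond to the rays in $X$. Each one-dimensional flat $L\subseteq X$ contains two such rays.

Fix $L$. Let $W_L=\prod_iW_i$ be the decomposition into irreducible components. Let $h_i$ be the Coxeter number of $W_i$, let $V_i$ be the span of its roots, and let $\Omega_i$ be the sum of its reflections. Since $P\subseteq W_L$, we have
\begin{equation} \label{eq:split}
X=L\oplus\bigoplus_i(X\cap V_i).
\end{equation}
Put $k_i\coloneqq\dim(X\cap V_i)$, so that $\sum_ik_i=k-1$. In the expansion of $(\sum_i\Omega_i)^{k-1}$, only the monomial $\prod_i\Omega_i^{k_i}$ contributes to the trace. By induction, each ray of $L$ thus contributes $(k-1)!\prod_ih_i^{k_i}$. Writing $m(L)\coloneqq\prod_ih_i^{k_i}$, we obtain
\[ \Tr_P(\Omega^kc)=h\,(k-1)!\sum_{L\subseteq X}m(L). \]

It remains to show that $\sum_Lm(L)=kh^{k-1}$. The operator $\sum_{t\in T}\alpha_t\alpha_t^{\top}$ commutes with $W$ and has trace $2\,\#T=rh$, so it is the scalar $h$. Let $v_t$ be the orthogonal projection of $\alpha_t$ to $X$. Then $\sum_tv_tv_t^{\top}$ is the scalar $h$ on $X$. By the Cauchy--Binet formula, the $(k-1)$st elementary symmetric function of its eigenvalues is
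\[ kh^{k-1}=\sum_{F\subseteq T,\ \#F=k-1}\det\big(\langle v_t,v_{t'}\rangle\big)_{t,t'\in F}. \]
If $F$ gives a nonzero term, then $X\cap\bigcap_{t\in F}H_t$ is a one-dimensional flat $L$. By Cauchy--Binet again, the terms belonging to a given $L$ add up to the determinant of $\sum_{t\in T\cap W_L}v_tv_t^{\top}$ on $X\cap L^\perp$. This operator is the scalar $h_i$ on the summand $X\cap V_i$ of~\eqref{eq:split}. Its determinant is therefore $m(L)$.
\end{proof}

\subsection{The KZ representation}

Let $B$ be the braid group of $W$, with generators $\bs$ for $s\in S$. Every word determines an element of $B$. We write $\bc$ and $\bc_J$ for the elements determined by $\wc$ and by a reduced word for $c_J$. Recall that $B$ is the fundamental group of the quotient by $W$ of the complexified hyperplane complement. On that complement, the form
\[ \frac{\eps}{2\pi i}\sum_{t\in T}t\,\frac{d\alpha_t}{\alpha_t} \]
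defines a flat $W$-equivariant connection. We need the following standard facts about its monodromy; see~\cite[\S4]{bmr}.

\begin{thm} \label{thm:kz}
Let $z\coloneqq e^{\eps/2}-e^{-\eps/2}$. The monodromy is a homomorphism $\rho\colon B\to\C[W][[\eps]]^\times$ such that:
\begin{enumerate}
\item[(i)] if $\beta\in B$ has image $w\in W$, then the constant term of $\rho(\beta)$ is $w$, and the coefficient of $\eps^j$ is a linear combination of elements $t_1\cdots t_jw$ with $t_i\in T$;
\item[(ii)] $\rho(\bs)^2=1+z\rho(\bs)$ for all $s\in S$;
\item[(iii)] $\rho(\bc^h)=\exp(\eps\Omega)$ if $W$ is irreducible.
\end{enumerate}
\end{thm}

Here (i) is the expansion of the monodromy in iterated integrals, and (ii) is the Hecke relation~\cite[Theorem~4.12]{bmr}. For (iii), recall that $\bc^h$ is the full twist. It is represented by the loop $\theta\mapsto e^{2\pi i\theta}x$ for $0\leq\theta\leq1$, along which the form equals $\eps\Omega\,d\theta$.

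\begin{lemma} \label{lem:coxeter}
Let $J\subseteq S$. Let the irreducible components of $W_J$ have Coxeter numbers $h_i$ and sums of reflections $\Omega_i$. Then $\rho(\bc_J)$ is conjugate in $\C[W][[\eps]]$ to $c_J\exp(\eps\sum_i\Omega_i/h_i)$.
\end{lemma}
\begin{proof}
We use the following rigidity twice. Suppose $G\subseteq W$ is a subgroup and $f\colon G\to\C[W][[\eps]]^\times$ is a homomorphism with $f(g)\equiv g\pmod\eps$. Then $u\coloneqq\frac1{\#G}\sum_gf(g)g^{-1}$ is a unit, and $f(g)=ugu^{-1}$ for all $g\in G$.

First suppose that $W$ is irreducible and $J=S$. By (iii), the element $\rho(\bc)\exp(-\eps\Omega/h)$ has $h$th power $1$. It is congruent to $c$, so it is conjugate to $c$ by rigidity. Since $\Omega$ is central, the lemma holds in this case.

In general, let $\rho_J$ be the tensor product of the KZ representations of the components of $W_J$. By the previous case, the lemma holds for $\rho_J(\bc_J)$. By (ii), both $\rho_J$ and the restriction of $\rho$ factor through the Hecke algebra of $W_J$ over $\C[[\eps]]$. The map $\rho_J$ sends the basis element $T_w$ to $w+O(\eps)$, so it is an isomorphism onto $\C[W_J][[\eps]]$. Rigidity applied to $\rho\circ\rho_J^{-1}$ shows that $\rho(\bc_J)$ and $\rho_J(\bc_J)$ are conjugate.
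\end{proof}

\subsection{The fixed point formula}

Let $\beta\in B$ have image $w\in W$. Theorem~\ref{thm:kz}(i) gives
\begin{equation} \label{eq:order}
\Tr_P(\rho(\beta))=O\big(\eps^{\ell_T(w)-\rk P}\big).
\end{equation}
Let $\varphi_P(\beta)$ be the coefficient of $\eps^{\ell_T(w)-\rk P}$ in this series; it is $0$ if the exponent is negative. It depends only on the conjugacy class of $\beta$. In particular, $\varphi_P$ takes the same value on equivalent words.

\begin{thm} \label{thm:marks}
For any admissible word $\wa$, any reduction tree for $\wa$, and any parabolic subgroup $P$, we have $\#\Park(\wa)^P=\varphi_P(\wa)$.
\end{thm}
\begin{proof}
We use induction on the length of $\wa$. First let $\wa$ be a leaf with set of letters $J$. By Lemma~\ref{lem:coxeter} and~\eqref{eq:induction},
\[ \Tr_P(\rho(\bc_J))=\sum_{gW_J\in(W/W_J)^P}\Tr^{W_J}_{g^{-1}Pg}\Big(c_J\exp\big(\eps\textstyle\sum_i\Omega_i/h_i\big)\Big). \]
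Each summand is a product over the components of $W_J$. By Lemma~\ref{lem:key}, the $i$th factor is $\eps^{k_i}+O(\eps^{k_i+1})$, where $k_i$ is the corank of $g^{-1}Pg$ in that component. Since $\sum_ik_i=\#J-\rk P$, we get
\begin{equation} \label{eq:leaf}
\varphi_P(\bc_J)=\#(W/W_J)^P.
\end{equation}

Otherwise, we may assume $\wa=ss\wb$. Theorem~\ref{thm:kz}(ii) gives
\[ \Tr_P(\rho(ss\wb))=\Tr_P(\rho(\wb))+z\Tr_P(\rho(s\wb)). \]
Let $d\coloneqq\ell_T(\overline{\wb})-\rk P$, and compare coefficients of $\eps^d$, using~\eqref{eq:order} and $z=\eps+O(\eps^3)$. If $\ell_T(s\overline{\wb})>\ell_T(\overline{\wb})$, then the last term is $O(\eps^{d+2})$, so $\varphi_P(\wa)=\varphi_P(\wb)$. Otherwise, $\varphi_P(\wa)=\varphi_P(\wb)+\varphi_P(s\wb)$. In both cases, $\varphi_P(\wa)$ is the sum of the values of $\varphi_P$ on the children of $\wa$.
\end{proof}

\section{Dual lifts of reflections} \label{sec:dual}

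The \dfn{Hurwitz moves} on tuples of group elements replace adjacent entries $(a,b)$ by $(aba^{-1},a)$, or the reverse. Let $\wc=s_1\cdots s_r$. Bessis~\cite{bessis} showed that each reflection $t$ has a \dfn{dual lift} $\bt\in B$ such that the Hurwitz orbit of $(\bs_1,\ldots,\bs_r)$ consists exactly of the tuples $(\bt_1,\ldots,\bt_r)$ with $t_1\cdots t_r=c$. Each $\bt$ is conjugate to a generator. The following consequence is well known.

\begin{lemma} \label{lem:suffix}
If $t_1\cdots t_r=c$, then each product $\bt_{k+1}\cdots\bt_r$ is conjugate in $B$ to some $\bc_J$.
\end{lemma}
\begin{proof}
We use induction on $r$; the case $k=0$ is trivial. Conjugation by $\bs_1$ takes the Hurwitz orbit of $(\bs_2,\ldots,\bs_r,\bs_1)$ to that of $(\bs_1,\ldots,\bs_r)$. By Steinberg's theorem, after repeating this rotation we may assume $t_1=s_1$. Then $t_2\cdots t_r=s_2\cdots s_r$ is a shortest factorization in $W_{S\setminus\{s_1\}}$. The dual lifts of $t_2,\ldots,t_r$ for this smaller group, preceded by $\bs_1$, form a tuple in the Hurwitz orbit of $(\bs_1,\ldots,\bs_r)$. So they are $\bt_2,\ldots,\bt_r$, and the induction hypothesis applies.
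\end{proof}

\begin{lemma} \label{lem:dual}
Let $\pi\coloneqq t_1\cdots t_kc$, and suppose $\ell_T(\pi)=r-k$. Then $\pi$ is conjugate to some $c_J$, and for all signs $e_i=\pm1$ we have
\[ \varphi_P(\bt_1^{e_1}\cdots\bt_k^{e_k}\bc)=\#(W/W_J)^P. \]
\end{lemma}
\begin{proof}
We have $\rho(\bt_i)-\rho(\bt_i)^{-1}=z$. So changing one sign changes the trace by $\pm z$ times the trace of a braid whose image has reflection length at least $r-k+1$. By~\eqref{eq:order}, this does not affect $\varphi_P$. Hence we may take every $e_i=-1$.

Choose a shortest factorization $\pi=t'_{k+1}\cdots t'_r$. Then $c=t_k\cdots t_1t'_{k+1}\cdots t'_r$, so $\bt_1^{-1}\cdots\bt_k^{-1}\bc=\bt'_{k+1}\cdots\bt'_r$. Now apply Lemma~\ref{lem:suffix} and~\eqref{eq:leaf}.
\end{proof}

\section{Proofs of the main theorems} \label{sec:proofs}

In this section, $W$ is irreducible and $c^p$ is conjugate to $c$. Everything follows from Theorem~\ref{thm:marks} and the next two lemmas.

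\begin{lemma} \label{lem:power}
For every flat $X$, we have $\varphi_{W_X}(\bc^p)=p^{\dim X}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:coxeter}, $\rho(\bc^p)$ is conjugate to $c^p\exp(p\eps\Omega/h)$. Since $\Omega$ is central, this is in turn conjugate to $c\exp(p\eps\Omega/h)$. Let $k\coloneqq\dim X$. By Lemma~\ref{lem:key},
\[ \varphi_{W_X}(\bc^p)=\frac{p^k}{k!\,h^k}\Tr_{W_X}(\Omega^kc)=p^k. \qedhere \]
\end{proof}

\begin{lemma} \label{lem:burnside}
An integer combination of the $W$-sets $W/W_J$ is determined by its numbers of fixed points under parabolic subgroups. If $W_X$ has $p^{\dim X}$ fixed points for every flat $X$, then the multiplicity of $W/P$ is $\Krew_p(W,P)$.
\end{lemma}
\begin{proof}
Every point has a parabolic stabilizer, and it is fixed by $W_X$ if and only if that stabilizer is $W_Y$ for a flat $Y\subseteq X$. By M\"obius inversion in the lattice of flats, the numbers of fixed points determine the signed number of points with stabilizer exactly $W_X$. In the case stated, this number is
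\[ \sum_{Y\subseteq X}\mu(X,Y)\,p^{\dim Y}=\chi(\mathcal{A}^X,p). \]
An orbit contains $[N_W(W_X):W_X]$ such points if it is isomorphic to $W/W_X$, and none otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The word $\wc^p$ is admissible. By Theorem~\ref{thm:marks} and Lemma~\ref{lem:power}, each $W_X$ fixes $p^{\dim X}$ points of $\Park(\wc^p)$. So Lemma~\ref{lem:burnside} gives the first assertion.

Now let $W$ be a Weyl group, and let $p$ be coprime to $h$. The characteristic polynomial of $c$ is rational, so $c$ has a regular eigenvector for every primitive $h$th root of unity. Thus $c$ and $c^p$ are regular elements with the same eigenvalue, and they are conjugate by~\cite[Theorem~4.2]{springer}. By~\cite{haiman,sommers97}, the rational nonnesting partitions represent the $W$-orbits on $Q^\vee/pQ^\vee$, all stabilizers are parabolic, and $W_X$ has $p^{\dim X}$ fixed points. Hence $\Park(\wc^p)\simeq Q^\vee/pQ^\vee$ by Lemma~\ref{lem:burnside}.
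\end{proof}

\begin{example}
Let $W$ be of Type $E_8$ and let $p=7$, one of the cases in which the models of~\cite{dw} are signed. The rational nonnesting partitions are the nonnegative integer solutions of
\[ x_0+2x_1+2x_2+3x_3+3x_4+4x_5+4x_6+5x_7+6x_8=7. \]
The rank of the stabilizer is the number of vanishing coordinates. There are $1$, $24$, and $14$ solutions with one, two, and three nonzero coordinates, and no others. So every reduction tree for the $56$-letter word $\wc^7$ has one leaf of length $8$, $24$ leaves of length $7$, and $14$ leaves of length $6$. The total is $\Cat_7(E_8)=39$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Theorem~\ref{thm:kz}(ii) gives $\rho(\bt_i)^{2e_i}=1+e_iz\rho(\bt_i)^{e_i}$. Therefore, for every parabolic subgroup $P'$,
\[ \Tr_{P'}(\rho(\bc^p))=\sum_{k\geq0}\ \sum_{i_1<\cdots<i_k}e_{i_1}\cdots e_{i_k}\,z^k\,\Tr_{P'}\big(\rho(\bt_{i_1}^{e_{i_1}}\cdots\bt_{i_k}^{e_{i_k}}\bc)\big). \]
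Take the coefficient of $\eps^{r-\rk P'}$. By~\eqref{eq:order}, a term contributes only if $\pi\coloneqq t_{i_1}\cdots t_{i_k}c$ has reflection length $r-k$. By Lemma~\ref{lem:dual}, it then contributes $e_{i_1}\cdots e_{i_k}\,\#(W/W_{\Fix(\pi)})^{P'}$.

So the integer combination $\sum e_{i_1}\cdots e_{i_k}\,W/W_{\Fix(\pi)}$, taken over these terms, has $\varphi_{P'}(\bc^p)$ fixed points under each $P'$. Lemmas~\ref{lem:power} and~\ref{lem:burnside} finish the proof.
\end{proof}

We end by returning to the classical parameter $p=h+1$, where we recover the result of~\cite{ar,djv}.

\begin{cor} \label{cor:symmetry}
The lattice $\NC(W,c)$ has $\Krew_{h+1}(W,P)$ elements of type $P$. Consequently, $\Nar_{h+1}(W,k)=\Nar_{h+1}(W,r-k)$ for all $0\leq k\leq r$.
\end{cor}
\begin{proof}
By~\cite[\S1 and \S5]{dw}, there is an ordering $t_1,\ldots,t_N$ of $T$ such that $\bc^h=\bt_1^2\cdots\bt_N^2$, and such that each $\sigma\in\NC(W,c^{-1})$ has exactly one shortest factorization that is a subword of $t_1\cdots t_N$. A subword of length $k$ with product $\sigma$ satisfies $\ell_T(\sigma c)=r-k$ if and only if it is one of these. Moreover, $\sigma\mapsto\sigma c$ is a bijection from $\NC(W,c^{-1})$ to $\NC(W,c)$. So the first claim is Theorem~\ref{thm:dual} for $\bc^{h+1}=\bt_1^2\cdots\bt_N^2\bc$. The second follows because the Kreweras complement reverses ranks in $\NC(W,c)$.
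\end{proof}

\end{document}
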